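\documentclass[12pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\title{Hooper's triangle from a dodecagon and a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}
\begin{abstract}
We give a short proof of Hooper's theorem that the Veech group of the $(\frac{\pi}{12},\frac{\pi}{3},\frac{7\pi}{12})$ triangle is a lattice, generated by $-I$ and the reflections in the sides of an explicit hyperbolic pentagon.
\end{abstract}
\maketitle

Billiards in a rational polygon $P$ is studied through its \emph{unfolding} $S_P$ \cite{ZK}. This translation surface contains one copy of $P$ for each element of the group generated by the linear parts of the reflections in the sides of $P$. Copies that differ by reflection in a side are glued along that side. The derivatives of the affine automorphisms of $S_P$, including those that reverse orientation, form its \emph{Veech group} $\Gamma(S_P)$. When $\HH/\Gamma(S_P)$ has finite area, the surface has the \emph{lattice property}, and Veech \cite{V} proved that the number of families of periodic billiard paths then has exact quadratic asymptotics.

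Let $\Delta$ be the triangle with angles $(\frac{\pi}{12},\frac{\pi}{3},\frac{7\pi}{12})$, placed with its smallest angle at the origin and its obtuse vertex at $(2,0)$. We give a new proof of the following result.

\begin{theorem}[Hooper \cite{H}]
\label{thm:main}
Let $\Omega$ be the hyperbolic pentagon in the upper half-plane with vertices
$$A=i,\quad B=\infty,\quad C=5+3\sqrt3+i,\quad D=4+3\sqrt3,\quad E=2+\sqrt3.$$
Then $-I$ and the reflections in the five sides of $\Omega$ generate $\Gamma(S_\Delta)$, and $\Omega$ is a fundamental domain for this group. In particular, $S_\Delta$ has the lattice property.
\end{theorem}

The surface $S_\Delta$ is a regular dodecagon with four triangles attached. We will see that a horizontal shear turns it into a square with four handles attached. Two of the five reflections are symmetries of the dodecagon, two are symmetries of the square, and the last comes from twisting parallel to a side of the square.

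\section{Historical Remarks}

The acute, right and isosceles lattice triangles were classified by Kenyon and Smillie \cite{KS} and Puchta \cite{P}. Among obtuse lattice triangles, $\Delta$ is conjectured to be the only one outside two known infinite families; see \cite{LNZ,ACO}.

Hooper's proof of Theorem \ref{thm:main} decomposes $S_\Delta$ into cylinders in three directions, the last of slope $(3\sqrt3-4)/11$. From the moduli he obtains three parabolic matrices, and from these the missing reflections. He then bounds the degree of an orbifold covering with the Gauss--Bonnet formula to show that there are no further elements.

McMullen \cite{McM} obtained the lattice property, without the group, from real multiplication on Prym varieties. The signature of the quotient orbifold also follows from the general theory of Prym Teichm\"uller curves \cite{Mo,LN,TZ}, and there are algorithms for computing lattice Veech groups by machine, such as \cite{ESS}.

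Our square with handles is not new. It is the symmetric surface that Hooper records in the last section of \cite{H} and identifies as one of McMullen's X-shaped polygons. His proof does not use it. Our contribution is to establish this second model first, by following horizontal lines across one triangle and one rectangle, and to read the generators from it. This removes the two oblique cylinder computations on $S_\Delta$ and the matrix products. We also replace the area and covering argument by a descent, of the kind familiar from the Euclidean algorithm and Ford domains.

From \cite{H} we keep the ideas of composing a twist with a reflection and of telling cusps apart by affine invariants. Cutting an unfolding into regular polygons is a standard device, familiar from Ward's surfaces \cite{W}. So is describing a surface by its cylinders and their twists. The cylinder diagram that occurs below is Model B of Lanneau and Nguyen \cite{LN}.

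\section{Outline}

Section \ref{sect:background} recalls the standard facts we use. In Section \ref{sect:proof} we describe the two surfaces and compare them (Lemma \ref{lem:shear}), find the five reflections (Lemma \ref{lem:in}), and show that together with $-I$ they generate (Lemma \ref{lem:all}).

\section{Background}
\label{sect:background}

A general reference for translation surfaces is \cite{MT}. A matrix $M$ of determinant $\pm1$ acts on a translation surface $Y$ by acting on the polygons from which it is built. We regard two surfaces as equal if they are related by a homeomorphism that is locally a translation. Thus $\Gamma(Y)$ is the stabilizer of $Y$, and $\Gamma(MY)=M\Gamma(Y)M^{-1}$.

A \emph{saddle connection} is a straight segment joining cone points, with no cone point in its interior. Suppose that the horizontal saddle connections cut $Y$ into cylinders. The only effect of the shear
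$$T_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}$$
on a cylinder of height $\eta$ is to slide its top by $t\eta$ relative to its bottom. In particular, as Veech observed \cite{V}, $T_t\in\Gamma(Y)$ if in each cylinder $t\eta$ is an integer multiple of the circumference.

Matrices act on $\HH$ by M\"obius transformations, preceded by complex conjugation when the determinant is $-1$. Only $\pm I$ act trivially. We identify the \emph{direction} of a vector $(x,y)$ with the boundary point $x/y\in\R\cup\{\infty\}$. A matrix with eigenvalues $1$ and $-1$ then acts as the reflection in the geodesic joining its two eigendirections. For the semicircle with center $p$ and radius $r$, the two such matrices are
\begin{equation}
\label{eq:reflection}
\pm\frac1r\begin{pmatrix}p&r^2-p^2\\1&-p\end{pmatrix}.
\end{equation}

Finally, we use Poincar\'e's theorem \cite[\S7.1]{R}: a convex hyperbolic polygon with finitely many sides and finite area, each of whose angles is $0$ or of the form $\pi/n$, is a fundamental domain for the group generated by the reflections in its sides.

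\section{The Proof}
\label{sect:proof}

Write $S=S_\Delta$, and put
$$h=\sqrt3-1,\qquad k=2-\sqrt3,\qquad \tau=5+3\sqrt3,\qquad w=(2+h,h).$$
Let $G$ be the group generated by $-I$ and the reflections in the sides of $\Omega$. The pentagon is the part of the strip $0\le\operatorname{Re}z\le\tau$ above the semicircles with diameters
\begin{equation}
\label{eq:intervals}
[\sqrt3-2,\,E],\qquad [E,\,D],\qquad [D,\,D+2].
\end{equation}
It has angles $\pi/6$ at $A$ and $\pi/2$ at $C$, and its other vertices are ideal. So it is a fundamental domain of finite area for $G$, and the theorem amounts to the equality $\Gamma(S)=G$.

\subsection*{The dodecagon}
The altitude from the obtuse vertex cuts $\Delta$ into two right triangles. In $S$, the $24$ copies of one of them form the regular dodecagon with vertices $v_j=2e^{j\pi i/6}$. The copies of the other fit together in sixes, around the vertices of angle $\pi/3$, to form four equilateral triangles. Each of these is invariant under the rotation of $S$ by $2\pi/3$, so it is glued to every fourth side of the dodecagon. The triangle on $v_0v_1$ has apex $w$, and its sides $v_0w$ and $wv_1$ are glued to $v_5v_4$ and $v_9v_8$. Since $7$ is prime to $12$, the copies of the obtuse vertex form a single cone point, of angle $14\pi$.

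\subsection*{The square}
Bisect the sides of the square $|x|+|y|\le2$. Join each half-side to the half-side facing it across the square by a \emph{handle}, which is a $\sqrt2\times h\sqrt2$ rectangle with its short sides glued together. Call the resulting surface $X$. For example, one handle is the rectangle with vertices
$$(2,0),\quad w,\quad(\sqrt3,\sqrt3),\quad(1,1).$$
Its short sides are glued by the translation $(-1,1)$, and its far side is glued to the square by the translation $-(1+\sqrt3)(1,1)$. The two ends of every half-side are identified, so $X$ also has a single cone point, of angle $6\pi+4\cdot 2\pi=14\pi$.

Every symmetry of the dodecagon extends to $S$, and every symmetry of the square extends to $X$. Both surfaces are drawn in Figure \ref{fig:surfaces}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.15,font=\scriptsize]
\begin{scope}
\fill[black!28] (-2,0)--(2,0)--(2.732,0.732)--(-2.732,0.732)--cycle;
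\fill[black!28] (-1.732,1)--(1.732,1)--(1,1.732)--(-1,1.732)--cycle;
\fill[black!10] (-2.732,0.732)--(2.732,0.732)--(1.732,1)--(-1.732,1)--cycle;
\fill[black!10] (-1,-1.732)--(1,-1.732)--(0,-2)--cycle;
\foreach \s in {1,-1}{\foreach \t in {1,-1}{
 \begin{scope}[xscale=\s,yscale=\t]
 \draw (2,0)--(1.732,1)--(1,1.732)--(0,2);
 \draw (2,0)--(2.732,0.732)--(1.732,1);
 \draw[dotted] (0,0.732)--(2.732,0.732) (0,1)--(1.732,1) (0,1.732)--(1,1.732);
 \end{scope}}}
\draw[dotted] (-2,0)--(2,0);
\node at (0,-0.14) {$c$}; \node at (0,0.58) {$d$};
\node at (0,1.15) {$b$}; \node at (0,1.6) {$a$}; \node at (0,-1.57) {$a'$};
\node[right] at (2.08,0) {$v_0$}; \node[above right] at (1.7,0.97) {$v_1$};
\node[right] at (2.732,0.732) {$w$};
\end{scope}
\begin{scope}[xshift=6.6cm]
\fill[black!28] (-2,0)--(2,0)--(2.732,0.732)--(-2.732,0.732)--cycle;
\fill[black!28] (1,1)--(2.464,1)--(1.732,1.732)--cycle;
\fill[black!28] (-1,1)--(-2.464,1)--(-1.732,1.732)--cycle;
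\fill[black!28] (-1,-1)--(1,-1)--(0.268,-1.732)--(-0.268,-1.732)--cycle;
\fill[black!10] (-2.732,0.732)--(2.732,0.732)--(2.464,1)--(-2.464,1)--cycle;
\fill[black!10] (-0.268,-1.732)--(0.268,-1.732)--(0,-2)--cycle;
\foreach \s in {1,-1}{\foreach \t in {1,-1}{
 \begin{scope}[xscale=\s,yscale=\t]
 \draw (2,0)--(0,2);
 \draw (2,0)--(2.732,0.732)--(1.732,1.732)--(1,1);
 \draw[dotted] (0,0.732)--(2.732,0.732) (0,1)--(2.464,1) (0,1.732)--(0.268,1.732);
 \end{scope}}}
\draw[dotted] (-2,0)--(2,0);
\node at (0,-0.14) {$c$}; \node at (0,0.58) {$d$};
\node at (0,1.16) {$a'$}; \node at (0,-1.14) {$a$}; \node at (0,-1.58) {$b$};
\node[right] at (2.732,0.732) {$w$};
\end{scope}
\end{tikzpicture}
\caption{The surfaces $S$ (left) and $X$ (right). The cylinder $W$ of Lemma \ref{lem:shear} is dark and the cylinder $U$ is light.}
\label{fig:surfaces}
\end{center}
\end{figure}

\begin{lemma}
\label{lem:shear}
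The horizontal saddle connections of $S$ have lengths
\begin{equation}
\label{eq:lengths}
2,\quad 2,\quad 2\sqrt3,\quad 2\sqrt3,\quad 4,\quad 2+2\sqrt3,\quad 2+2\sqrt3,
\end{equation}
and they cut $S$ into cylinders of heights $h$ and $k$. Moreover $S=T_\tau X$, and $T_t\in\Gamma(S)$ only if $t\in2\tau\Z$.
\end{lemma}

\begin{proof}
We treat $S$ and $X$ together. Cut the central polygon along its chords at levels $y=0,\pm h,\pm1,\pm\sqrt3$. Number the strips $Q_1,\dots,Q_4$ upward from the $x$-axis; their heights are $h,k,h,k$. A prime will denote the mirror image in the $x$-axis.

In both surfaces the chord at level $h$ extends to the vertex $w$. In $X$, the chord at level $\sqrt3$ likewise extends to the corner $w+(-1,1)=(\sqrt3,\sqrt3)$ of the rectangle erected on the next half-side. The other chords with $y\ge0$ already end at vertices. By symmetry we obtain the following saddle connections, each with its midpoint on the $y$-axis.
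$$
\begin{array}{l|cccc}
 & a & b & c & d\\ \hline
\text{length} & 2 & 2\sqrt3 & 4 & 2+2\sqrt3\\
\text{level in }S & \sqrt3 & 1 & 0 & h\\
\text{level in }X & -1 & -\sqrt3 & 0 & h
\end{array}
$$
With $a',b',d'$ this makes seven. There are no others, because only seven rightward rays leave a cone point of angle $14\pi$.

Now follow horizontal lines to the right from $Q_1$ and $Q_2$. In $S$ they cross the triangle $v_0wv_1$ and enter $Q_3$ and $Q_4'$ respectively. In $X$ they cross the rectangle described above. Those from $Q_1$ first meet a short side and rise by $1$, and all drop by $1+\sqrt3$ at the far side, so they enter $Q_3'$ and $Q_4'$ respectively. By symmetry in the $y$-axis, all these lines then close up.

We thus have a cylinder $W\supset Q_1$ and a cylinder $U\supset Q_2$, and $W,U,W',U'$ fill the surface. Reading their boundaries from the strips and the table gives the same result in $S$ and in $X$:
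$$
\begin{array}{c|cccc}
 & \text{bottom} & \text{top} & \text{height} & \text{circumference}\\ \hline
W & b,\ c & a,\ d & h & 4+2\sqrt3=\tau h\\
U & d & a',\ b & k & 2+2\sqrt3=2\tau k
\end{array}
$$

Define the \emph{twist} of each of these cylinders to be the horizontal displacement, modulo the circumference, from the midpoint of the longest saddle connection on its bottom to the midpoint of the longest on its top. The data above and the four twists determine the surface.

In both surfaces the $y$-axis crosses $Q_1$ from the midpoint of $c$ to that of $d$, so $W$ has twist $0$. It then crosses $Q_2$, arriving at the midpoint of $b$ in $S$ and at the midpoint of $a'$ in $X$. These midpoints are antipodal on the top of $U$. So the twist of $U$ is $0$ in $S$ and $\tau k$ in $X$. By symmetry, $W'$ and $U'$ have the same twists as $W$ and $U$.

The shear $T_\tau$ adds a full turn to the twists of $W,W'$ and a half turn to those of $U,U'$. Hence $T_\tau X=S$. Finally, the cylinders of height $k$ in $T_tS$ have twist $tk$, so $T_tS=S$ forces $tk\in2\tau k\Z$.
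\end{proof}

\begin{lemma}
\label{lem:in}
The group $G$ is contained in $\Gamma(S)$.
\end{lemma}

\begin{proof}
The symmetries of the dodecagon include $-I$ and the reflections in the lines at angles $0$ and $\pi/12$. Their eigendirections are $\{0,\infty\}$ and $\{\sqrt3\pm2\}$, so they give the sides $AB$ and $AE$.

The symmetries of the square include reflections with eigendirections $\{0,\infty\}$ and $\{\pm1\}$. By Lemma \ref{lem:shear}, conjugation by $T_\tau$ carries $\Gamma(X)$ to $\Gamma(S)$, and it adds $\tau$ to each eigendirection. This gives $\{\tau,\infty\}$ and $\{D,D+2\}$, that is, the sides $BC$ and $CD$.

For the last side, view $X$ in the basis $e=(-1,1)$, $f=(1,1)$, in which the square is $2\times2$ and the handles are $1\times h$. Halve the square parallel to $e$. Each half is closed up by a handle into a cylinder parallel to $e$, of height $1$ and circumference $2+h$. The other two handles are cylinders parallel to $e$, of height $h$ and circumference $1$. Since $(2+h)h=2$, the shear that fixes $e$ and sends $f$ to $f+(2+h)e$ lies in $\Gamma(X)$. Following it by a reflection of the square gives
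$$e\mapsto e,\qquad f\mapsto -f+(2+h)e.$$
This map negates $2f-(2+h)e=(3+\sqrt3,\,1-\sqrt3)$, so its eigendirections are $-1$ and $-3-2\sqrt3$. Adding $\tau$ gives $D$ and $E$.
\end{proof}

\begin{lemma}
\label{lem:all}
The group $\Gamma(S)$ is contained in $G$.
\end{lemma}

\begin{proof}
First, no element of $\Gamma(S)$ takes the horizontal direction to $D$ or $E$. If one did, the lengths of the saddle connections in that direction would be proportional to the list \eqref{eq:lengths}. But in direction $D$ there are four of equal length, coming from the half-sides of the square parallel to $e$. In direction $E$, the chord $v_6v_1$ and the side $v_4v_3$ of the dodecagon have vectors $(2+\sqrt3,1)$ and $(1,2-\sqrt3)$. Their ratio $2+\sqrt3$ exceeds every ratio in \eqref{eq:lengths}.

Now let $g\in\Gamma(S)$. Then $(x,y)=g(2,0)$ is the vector of a saddle connection, so $|y|$ is a sum of heights of horizontal cylinders: $|y|=mh+nk$ with integers $m,n\ge0$. Only finitely many such numbers lie below any bound. We may therefore replace $g$ by an element of the coset $Gg$ for which $|y|$ is least.

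Suppose that $y\ne0$. The reflections in the vertical sides of $\Omega$ preserve $|y|$, so we can arrange that $0\le x/y\le\tau$. As $x/y$ is neither $D$ nor $E$, it lies in the interior of one of the intervals \eqref{eq:intervals}. The corresponding reflection \eqref{eq:reflection} belongs to $G$ and multiplies $|y|$ by $|x/y-p|/r<1$, a contradiction.

Hence $y=0$ and $g$ is upper triangular. It preserves the lengths \eqref{eq:lengths} as a set, so its diagonal entries are $\pm1$. After multiplying by $-I$ and the reflection in $AB$ as needed, we have $g=T_t$. By Lemma \ref{lem:shear}, $g$ is then a power of $T_{2\tau}$, which up to sign is the product of the reflections in $BC$ and $AB$. So $g\in G$.
\end{proof}

Lemmas \ref{lem:in} and \ref{lem:all} give $\Gamma(S)=G$, which proves Theorem \ref{thm:main}.

\end{document}
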